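\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Cerg}{C_{\mathrm{erg}}}
\newcommand{\eopt}{\eta_{\mathrm{opt}}}
\newcommand{\ebrq}{\eta_{\mathrm{BRQ}}}
\newcommand{\efb}{\eta_{\mathrm{fb}}}
\newcommand{\cumR}{\overline{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Optimal Throughput of Generalized HARQ Protocols under General Fading and Average Latency Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that learns the state of a block-fading channel only after each slot can still adapt its rate by mixing new information bits into its retransmissions. Trillingsgaard and Popovski called such schemes expandable message space (EMS) protocols. They proved that, under an average decoding time constraint, backtrack retransmission (BRQ) is optimal among them if the fading density satisfies a differential inequality. This paper removes that restriction. For every continuous fading law with full support and finite ergodic capacity, we determine the optimal zero outage EMS throughput and give a necessary and sufficient condition for BRQ to attain it. Under intermittent interference, BRQ can be suboptimal by an unbounded factor. When time sharing is allowed, we show that mixtures of two BRQ protocols are optimal, even for laws with atoms and even among codes with noiseless feedback of the channel output. Finally, for a class of laws that includes Rayleigh fading, we prove that the best protocol with $f+1$ feedback messages loses $(c+o(1))/f^2$ in throughput, and we find the constant $c$.
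\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} rate that a wireless link supports in a given slot is often known only when the slot is over, for instance because an interferer appears without warning. Hybrid automatic repeat request with incremental redundancy (HARQ-INR) copes with this by sending parity bits until the receiver can decode. Much of the final slot is then typically wasted, which is costly when a transmission may last only a few slots on average. With delayed channel state information at the transmitter (CSIT), the transmitter knows how much redundancy is missing and can fill the rest of each slot with new data.

We ask for the largest throughput obtainable in this way when the outage probability vanishes and the average decoding time is at most $T$. The answer has been known under a shape condition on the fading density and with unlimited feedback. The condition holds for Rayleigh fading, but it can fail under intermittent interference, the scenario that originally motivated these protocols \cite{Pop}.

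\subsection{Prior work}

The renewal-reward analysis of HARQ-INR used here goes back to Caire and Tuninetti \cite{CT}. Popovski \cite{Pop} introduced BRQ and computed its throughput. EMS codes appear in \cite{TP14}, and the general class of EMS protocols was defined by Trillingsgaard and Popovski \cite{TP}, which is the work closest to ours. Its main theorem is recalled below. For finite feedback alphabets, \cite{TP} analyzes a heuristic protocol with equally spaced rates, and \cite{Pop} uses vector quantization across parallel BRQ processes. Neither gives a converse that depends on the alphabet size.

A parallel line of work uses the name cross-packet HARQ. Jabi \emph{et al.} optimize its rates through a Markov decision process, with a closed-form solution for two rounds \cite{Jabi1}, and develop a layered version for standard codes \cite{Jabi2}. Later papers address outage probabilities \cite{Feng}, learned rate selection under correlated fading \cite{Wu}, and information freshness \cite{Zhao}. To our knowledge, the optimality theorem of \cite{TP} has not been extended.

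\subsection{The backtrack retransmission protocol}

Let $H_t$ be the channel gain in slot $t$, let $C(h)=\frac12\log_2(1+h)$, and write $C_t=C(H_t)$. For $\ell\ge0$, put
\begin{equation}
S(\ell)=\pr[C_1\ge \ell],\qquad m(\ell)=\E[\min\{C_1,\ell\}]=\int_0^\ell S(x)\dd x .
\end{equation}
BRQ at \emph{level} $\ell$ starts at rate $\ell$ and stops at the first slot with $C_t\ge\ell$. After any other slot, it appends new data at rate $C_t$, so that the unresolved information returns to $\ell$. Its average decoding time is $1/S(\ell)$ and its throughput is $m(\ell)$ \cite{Pop}. Thus
\begin{equation}
\ebrq(T)=m(r_T),\qquad\text{where } S(r_T)=1/T .
\end{equation}
Let $\eopt(T)$ be the optimal zero outage EMS throughput. For a smooth density $P_H$ with distribution function $F_H$, \cite[Th.~3]{TP} states that $\eopt(T)\ge\ebrq(T)$, with equality if
\begin{equation}\label{eq:cond}
\frac{P_H(h)}{1-F_H(h)}+\frac1{1+h}+\frac{P_H'(h)}{P_H(h)}\ge0\quad\text{for all } h .
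\end{equation}

\subsection{Contribution}

Theorem~\ref{thm:env} concerns codes that may use common randomness and complete output feedback. For an arbitrary fading law with finite ergodic capacity, their optimal throughput is the concave envelope of the BRQ throughput as a function of $1/T$. The converse is non-asymptotic. Theorem~\ref{thm:opt} treats the model of \cite{TP} as it stands, in which the first rate cannot be randomized and the envelope is not always attainable. It gives $\eopt(T)$ without assuming \eqref{eq:cond}, and it shows that BRQ is optimal exactly at those $T$ where it meets the envelope. In particular, \eqref{eq:cond} is necessary for BRQ to be optimal at every $T$. Theorem~\ref{thm:fin} gives the exact leading term of the loss caused by a finite feedback alphabet.

All three results rest on viewing the unresolved information as a queue, for which both reward and decoding time can be accounted for slot by slot. The known tools that we combine with this are credited where they are used.

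\subsubsection*{Notation}
We write $a_i^j=(a_i,\dots,a_j)$ and $x^+=\max\{x,0\}$. The distance from a point $x$ to a set $\mathcal Y$ is $\dist(x,\mathcal Y)$. Rates are in bits per channel use, and $T>1$ throughout.

\section{System Model}

Each slot has $n$ channel uses, and
\begin{equation}\label{eq:chan}
\mathbf Y_t=\sqrt{H_t}\,\mathbf X_t+\mathbf Z_t,\qquad \|\mathbf X_t\|^2\le n,
\end{equation}
with independent $\mathbf Z_t\sim\mathcal N(\mathbf 0,\mathbf I_n)$. The gains $H_t\ge0$ are i.i.d.\ and known to the receiver. We assume that $\Cerg=\E[C_1]$ is positive and finite. The fading law is called \emph{regular} if $S$ is continuous and strictly decreasing on $[0,\infty)$. Every density with support $[0,\infty)$, as assumed in \cite{TP}, gives a regular law. The data are independent fair bits $B_1,B_2,\dots$

\begin{definition}
Let $U$ be a random variable known at both ends and independent of data, gains and noise, and let $\mathcal G_t=\sigma(U,H_1^t,\mathbf Y_1^t)$. A \emph{code} consists of
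\begin{itemize}
\item integers $0=N_0\le N_1\le\cdots$, where $N_t$ is $\mathcal G_{t-1}$-measurable;
\item encoders that compute each symbol of $\mathbf X_t$ from $B_1^{N_t}$, $U$, $H_1^{t-1}$ and all earlier output symbols, and that meet the power constraint in \eqref{eq:chan} for all values of these arguments;
\item a stopping time $\tau\ge1$ of $\{\mathcal G_t\}$ with finite mean, and a $\mathcal G_\tau$-measurable estimate of $B_1^{N_\tau}$.
\end{itemize}
Its rates are $R_t=(N_t-N_{t-1})/n$, and $\cumR_t=R_1+\dots+R_t$. If $\mathcal E$ is the event that the estimate is wrong, its throughput is $\E[\cumR_\tau\ind{\mathcal E^c}]/\E[\tau]$. We let $\efb(T)$ be the supremum of the limiting throughputs, as $n\to\infty$, of codes with $\E[\tau]\le T$ and $\pr[\mathcal E]\to0$.
\end{definition}

\begin{definition}[{\cite[Sec.~II]{TP}}]
An \emph{EMS protocol} is a sequence of codes, one for each $n$, with constant $U$ and the following structure. The feedback $V_t\in\mathbb F$ is a function of $H_1^t$ that does not depend on $n$. The nominal rates $R_t^{(n)}\ge0$ are functions of $V_{t-1}$, uniformly bounded and nondecreasing in $n$. With $\cumR^{(n)}_t$ their partial sums, $N_t=\lceil n\cumR_t^{(n)}\rceil$, and $\mathbf X_t$ is a function of $B_1^{N_t}$ alone. The decoding times $\tau_n$ are stopping times of the feedback, nondecreasing in $n$.

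The protocol is \emph{$(\eta,T)$-zero outage} if $\E[\tau_n]\le T$, if $\lim_n\E[\cumR^{(n)}_{\tau_n}]/\E[\tau_n]\ge\eta$, and if there are nondecreasing integers $\bar\tau_n\ge\tau_n$ with
\begin{equation}\label{eq:err}
\pr[\mathcal E_n]\to0,\qquad \max_{t<\bar\tau_n:\ \pr[\tau_n=t]>0}\pr[\mathcal E_n\mid\tau_n=t]\to0 .
\end{equation}
The supremum of such $\eta$ is $\eopt(T)$. Under the restriction $|\mathbb F|\le f+1$, we denote it by $\eta_f(T)$.
\end{definition}

\section{Achievability and Converse}

This section reduces the coding problems to a control problem. Let $\{\mathcal G_t\}$ be any filtration such that $C_t$ is $\mathcal G_t$-measurable and independent of $\mathcal G_{t-1}$. A \emph{schedule} consists of $\mathcal G_{t-1}$-measurable rates $R_t\ge0$ and a stopping time $\tau\ge1$ with finite mean. Its \emph{level} $L_t$ and \emph{backlog} $Q_t$ are the unresolved information before and after slot $t$:
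\begin{equation}
Q_0=0,\qquad L_t=Q_{t-1}+R_t,\qquad Q_t=(L_t-C_t)^+ .
\end{equation}
This is Lindley's recursion \cite{Lindley}, and induction gives
\begin{equation}\label{eq:lindley}
Q_t=\max_{1\le k\le t}\Big(\sum_{i=k}^t(R_i-C_i)\Big)^+ .
\end{equation}
A schedule is \emph{complete} if $Q_\tau=0$ almost surely; by \eqref{eq:lindley}, this is the decodability condition of \cite{TP}. It is \emph{pure} if $\mathcal G_t=\sigma(H_1^t)$, so that $R_1$ is a constant. Its \emph{operating point} is $(a,b)=(\E[\tau],\E[\cumR_\tau])$.

\begin{lemma}[balance]\label{lem:bal}
Every schedule satisfies
\begin{equation}
\E[\cumR_\tau-Q_\tau]=\E\sum_{t=1}^\tau m(L_t),\qquad \pr[Q_\tau=0]\le\E\sum_{t=1}^\tau S(L_t).
\end{equation}
The second relation is an equality if $\tau$ is the first $t\ge1$ with $Q_t=0$.
\end{lemma}
\begin{IEEEproof}
Summing $Q_t=Q_{t-1}+R_t-\min\{C_t,L_t\}$ gives $\cumR_\tau-Q_\tau=\sum_{t\le\tau}\min\{C_t,L_t\}$. Also, $\ind{Q_\tau=0}\le\sum_{t\le\tau}\ind{C_t\ge L_t}$, with equality in the stated case. Take expectations term by term, using that $L_t$ and $\{\tau\ge t\}$ are $\mathcal G_{t-1}$-measurable.
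\end{IEEEproof}

For a constant level, the first identity is the argument by which \cite{Pop} evaluates BRQ. The next two lemmas are proved in Appendices~\ref{app:conv} and~\ref{app:ach}.

\begin{lemma}[converse]\label{lem:conv}
Let $n\ge8$ and $s=\sqrt{(\log_2n)/n}$. Given a code, let $Q'_t$ be the backlog of its rates computed with $C_t+2s$ in place of $C_t$. Then
\begin{equation}
\E\big[(1+Q'_\tau)\ind{\mathcal E^c,\ Q'_\tau>0}\big]\le\E[\tau]/\sqrt n .
\end{equation}
\end{lemma}

\begin{lemma}[achievability]\label{lem:ach}
Consider a complete schedule for the filtration $\sigma(U,H_1^t)$ with operating point $(a,b)$ and $a\le T$. Then $\efb(T)\ge b/a$. If the schedule is pure, then $\eopt(T)\ge b/a$. If in addition $R_2,R_3,\dots$ lie in a fixed set of size $f$, then $\eta_f(T)\ge b/a$.
\end{lemma}

These lemmas imply
\begin{equation}\label{eq:red}
\eopt(T)=\sup\{b/a:\ (a,b)\text{ is the operating point of a pure complete schedule},\ a\le T\}.
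\end{equation}
Indeed, given an $(\eta,T)$-zero outage protocol, let $R_t=\lim_nR_t^{(n)}$ and $\tau=\sup_n\tau_n$. By monotone convergence, this \emph{limiting schedule} has $a\le T$ and $b/a\ge\eta$. Almost surely, $\tau_n=\tau$ for large $n$, so the backlog $Q'_{\tau_n}$ of the $n$th code tends to $Q_\tau$. Fatou's lemma and Lemma~\ref{lem:conv} give $\pr[Q_\tau>0]\le\liminf_n(\pr[\mathcal E_n]+T/\sqrt n)=0$. The reverse inequality in \eqref{eq:red} is Lemma~\ref{lem:ach}. It also follows that $\eopt(T)\le\efb(T)$.

From the second slot on, a pure schedule can use $H_1$ as a source of randomness. The following is an instance of the purification argument of \cite{DWW}.

\begin{lemma}[mixing]\label{lem:mix}
For a regular law, the set $\mathcal A_r$ of operating points of pure complete schedules with $R_1=r$ is convex. A convex combination of two points can be realized using only the rates of the two underlying schedules.
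\end{lemma}
\begin{IEEEproof}
Let $D\in\mathbb R^2$ be the difference of the vectors $(\tau,\cumR_\tau)$ of the two schedules. Lyapunov's theorem \cite[Th.~5.5]{Rudin} states that a finite atomless vector measure with values in $\mathbb R^d$ has convex range. Hence, for each $w\in[0,1]$, there is a Borel set $A$ with $\E[D\ind{H_1\in A}]=w\,\E[D]$. Follow the first schedule if $H_1\in A$ and the second otherwise. This is a pure schedule because both start at rate $r$.
\end{IEEEproof}

\section{Full Delayed CSIT}

We begin with time sharing between BRQ protocols. For $u\in[0,1]$, define
\begin{equation}\label{eq:psi}
\psi(u)=\sup\Big\{\sum_i\alpha_i\,m(\ell_i):\ \sum_i\alpha_iS(\ell_i)\ge u\Big\},
\end{equation}
where the supremum is over finitely many levels $\ell_i\ge0$ and probability vectors $(\alpha_i)$. Two levels suffice, because a simplex cut by one half-space has its vertices on edges of the simplex. The function $\psi$ is concave, nonincreasing and bounded by $\Cerg$. Let $-\mu\le0$ be the slope of a supporting line of $\psi$ at $1/T$. Since $m(\ell)\le\psi(S(\ell))$,
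\begin{equation}\label{eq:line}
m(\ell)+\mu S(\ell)\le\psi(1/T)+\mu/T\qquad\text{for all }\ell\ge0 .
\end{equation}
For a regular law, raising the levels increases the objective in \eqref{eq:psi} until the constraint is tight. In that case, $\psi$ is therefore the least concave majorant on $(0,1]$ of
\begin{equation}
\phi(u)=m(S^{-1}(u))=\ebrq(1/u).
\end{equation}

\begin{theorem}\label{thm:env}
For every fading law with $0<\Cerg<\infty$,
\begin{equation}
\efb(T)=\psi(1/T),
\end{equation}
and this value is approached by time sharing between two BRQ protocols. Moreover, for $n\ge8$, every code with $\E[\tau]\le T$ has throughput at most
\begin{equation}\label{eq:nonas}
\psi(1/T)+\frac{\mu\,\pr[\mathcal E]}{T}+2\sqrt{\frac{\log_2n}{n}}+\frac{1+\mu}{\sqrt n}.
\end{equation}
\end{theorem}

\begin{remark}
Given delayed CSIT and time sharing, feedback of the channel output is thus of no further use as $n\to\infty$. Over many renewal cycles, the coin $U$ may be replaced by a fixed pattern that alternates between the two levels.
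\end{remark}

\begin{IEEEproof}
Take two levels and weights with $u=\sum_i\alpha_iS(\ell_i)\ge1/T$. We may assume that $S(\ell_i)>0$: a level with $S(\ell_i)=0$ can be lowered to just below $\operatorname{ess\,sup}C_1$ at an arbitrarily small cost in $m$. Let $U$ select BRQ at level $\ell_i$ with probability $\alpha_iS(\ell_i)/u$. By Lemma~\ref{lem:bal}, the operating point is $a=1/u\le T$ and $b=\sum_i\alpha_im(\ell_i)/u$. Lemma~\ref{lem:ach} gives $\efb(T)\ge\psi(1/T)$.

For the converse, apply Lemma~\ref{lem:bal} with $C_t+2s$ in place of $C_t$. The corresponding functions satisfy $S'(\ell)=S((\ell-2s)^+)$ and $m'(\ell)\le2s+m((\ell-2s)^+)$, where the primes mark the shifted law. Hence \eqref{eq:line} yields
\begin{equation}
\E[\cumR_\tau-Q'_\tau]+\mu\,\pr[Q'_\tau=0]\le\big(\psi(1/T)+\mu/T+2s\big)\E[\tau].
\end{equation}
Since $\cumR_\tau\ge Q'_\tau$, Lemma~\ref{lem:conv} gives
\begin{equation}
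\E[\cumR_\tau\ind{\mathcal E^c}]\le\E[\cumR_\tau-Q'_\tau]+\frac{\E[\tau]}{\sqrt n},\qquad
1-\pr[\mathcal E]\le\pr[Q'_\tau=0]+\frac{\E[\tau]}{\sqrt n}.
\end{equation}
Combine the three inequalities, divide by $\E[\tau]$, and use $1/\E[\tau]\ge1/T$. This proves \eqref{eq:nonas}, and hence $\efb(T)\le\psi(1/T)$.
\end{IEEEproof}

An EMS protocol must commit to its first rate, and afterwards it can never choose a level below its backlog. It may therefore be unable to realize the mixture above. To account for this, let
\begin{equation}
M(r)=1+\sum_{k\ge1}\pr[C_1+\dots+C_k<r]
\end{equation}
be the average decoding time of HARQ-INR at rate $r$. For a price $\theta>\Cerg$ per slot, consider the equation
\begin{equation}\label{eq:bell}
K(r)=\theta-m(r)+\E\Big[\ind{C_1<r}\inf_{\ell\ge r-C_1}K(\ell)\Big],\qquad r\ge0 .
\end{equation}

\begin{theorem}\label{thm:opt}
Let the fading law be regular.
\begin{enumerate}
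\item[(a)] Equation \eqref{eq:bell} has exactly one nonnegative solution $K_\theta$ with $\sup_rK_\theta(r)/(1+r)<\infty$. It is the decreasing limit of the iterates of \eqref{eq:bell} started from $\theta M(r)-r$. The optimal throughput is
\begin{equation}\label{eq:main}
\eopt(T)=\sup_{r\ge0:\ M(r)<T}\ \inf_{\theta>\Cerg}\Big\{\theta-\frac{K_\theta(r)}T\Big\}.
\end{equation}
\item[(b)] For each $T>1$, we have $\eopt(T)=\ebrq(T)$ if and only if $\phi(1/T)=\psi(1/T)$. In that case, $\efb(T)=\ebrq(T)$ as well.
\item[(c)] Suppose that $P_H$ is positive and differentiable on $(0,\infty)$. Then $\eopt(T)=\ebrq(T)$ for all $T>1$ if and only if \eqref{eq:cond} holds on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of (c), let $p$ be the density of $C_1$ and $\lambda=p/S$ its hazard rate. Then $\phi'(u)=-1/\lambda(S^{-1}(u))$. The criterion in (b) says that the tangent to $\phi$ at $1/T$ lies above $\phi$, that is,
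\begin{equation}
\int_{r_T}^{\ell}S(x)\big(\lambda(x)-\lambda(r_T)\big)\dd x\ge0\qquad\text{for all }\ell\ge0 .
\end{equation}
The function $u\mapsto\phi(1-u)$ is the total time on test transform of reliability theory, whose concavity is known to characterize nondecreasing hazard rates \cite{BC}.
\end{remark}

\begin{remark}
Equation \eqref{eq:bell} is a form of the Bellman equation in \cite[App.~C]{TP}, where it is solved for backlogs below the optimal constant level. The dual bound obtained there, for protocols that stop as soon as decoding is possible, amounts to the envelope $\psi$, although it is evaluated only under \eqref{eq:cond}. Mixing two policies to meet one constraint is also familiar from constrained Markov decision processes \cite{Altman}. The point of \eqref{eq:main} is that duality becomes exact once the first rate is fixed. Section~\ref{sec:ex} shows that $\eopt(T)<\psi(1/T)$ does occur.
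\end{remark}

\begin{IEEEproof}
Part (a) is proved in Appendix~\ref{app:dp}.

For (b), put $r=r_T$. We know that $m(r)\le\eopt(T)\le\efb(T)=\psi(1/T)$, which proves sufficiency. Suppose now that $m(r)<\psi(1/T)$. Then there are levels $\ell_1<r<\ell_2$ and weights with $\sum_i\alpha_iS(\ell_i)=1/T$ and $\sum_i\alpha_im(\ell_i)>m(r)$. By continuity, we may take $\ell_1>0$. In BRQ at level $r$, the event $\{0<Q_1\le\ell_1\}$ then has probability $\pi=S(r-\ell_1)-S(r)>0$. On this event, either level $\ell_i$ is available in the second slot. Let schedule $i$ continue as BRQ at level $\ell_i$ on this event, and at level $r$ otherwise. By Lemma~\ref{lem:bal}, its operating point is
\begin{equation}
(1-\pi)\,\big(T,\ Tm(r)\big)+\pi\,\big(1/S(\ell_i),\ m(\ell_i)/S(\ell_i)\big)\in\mathcal A_r .
\end{equation}
Mix the two schedules by Lemma~\ref{lem:mix} with the weights $T\alpha_iS(\ell_i)$, which sum to one. The result has $a=T$, so \eqref{eq:red} gives
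\begin{equation}
\eopt(T)\ge(1-\pi)\,m(r)+\pi\sum_i\alpha_im(\ell_i)>m(r).
\end{equation}

For (c), part (b) shows that BRQ is optimal for all $T$ exactly when $\phi$ is concave, that is, when $\lambda$ is nondecreasing. Now $\lambda(C(h))=(\ln4)(1+h)P_H(h)/(1-F_H(h))$, and the logarithmic derivative of this expression is the left-hand side of \eqref{eq:cond}.
\end{IEEEproof}

\section{Finite Number of Feedback Messages}

With finitely many feedback messages, the level cannot be returned exactly to $r_T$ after each slot. It turns out that each slot incurs a penalty that is locally quadratic in the deviation. The design of the feedback thus becomes a problem of mean-square quantization.

\begin{theorem}\label{thm:fin}
Let the law be regular, and let $C_1$ have a density $p$ that is continuous on $[0,\infty)$. Suppose that $\lambda=p/S$ is nondecreasing and has a positive derivative at $r_T$. Then
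\begin{equation}\label{eq:fin}
\lim_{f\to\infty}f^2\big(\ebrq(T)-\eta_f(T)\big)=\frac{\kappa}{24}\Big(\int_0^{r_T}p(x)^{1/3}\dd x\Big)^3,\qquad\kappa=\frac{\lambda'(r_T)}{T\lambda(r_T)} .
\end{equation}
\end{theorem}

The proof uses the cube-root point density of Panter and Dite \cite{PD} and the following case of Zador's theorem \cite[Th.~6.2]{GL}: if $g\ge0$ is integrable with bounded support, then
\begin{equation}\label{eq:zador}
\lim_{k\to\infty}k^2\inf_{\mathcal Y\subset\mathbb R,\ |\mathcal Y|\le k}\int\dist(x,\mathcal Y)^2g(x)\dd x=\frac1{12}\Big(\int g(x)^{1/3}\dd x\Big)^3 .
\end{equation}

\begin{IEEEproof}
Write $r=r_T$. The hypotheses imply $\lambda(r)>0$. Define the penalty
\begin{equation}
\delta(\ell)=m(r)-m(\ell)+\frac{1/T-S(\ell)}{\lambda(r)}=\int_r^\ell S(x)\Big(\frac{\lambda(x)}{\lambda(r)}-1\Big)\dd x .
\end{equation}
It is nonincreasing on $[0,r]$ and nondecreasing on $[r,\infty)$, and $\delta(r+x)=(\kappa/2+o(1))x^2$ as $x\to0$. By Lemma~\ref{lem:bal}, every complete schedule satisfies
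\begin{equation}\label{eq:regret}
m(r)\,a-b\ \ge\ \E\sum_{t=1}^\tau\delta(L_t)+\frac{1-a/T}{\lambda(r)},
\end{equation}
with equality if it stops when the backlog first vanishes.

\emph{Converse.} Take the limiting schedule of a zero outage protocol with $|\mathbb F|\le f+1$. It is complete, it has $a\le T$, and $R_{t+1}$ lies in a fixed set $\mathcal R_{t+1}$ of at most $f+1$ values. By \eqref{eq:regret}, the loss $m(r)-b/a$ is at least $\bar\delta=a^{-1}\E\sum_{t\le\tau}\delta(L_t)$.

Fix $\epsilon\in(0,1)$, and choose $0<\gamma<\min\{\epsilon,r\}$ such that $\delta(\ell)\ge(1-\epsilon)\frac\kappa2\min\{|\ell-r|,\gamma\}^2$ for all $\ell\ge0$. Suppose that $\tau\ge t$ and $L_t\ge r-\gamma$. If $C_t<r-\gamma$, then $Q_t>0$. In that case $\tau>t$ almost surely, and
\[
|L_{t+1}-r|=|L_t-r+R_{t+1}-C_t|\ge\dist(C_t,\ L_t-r+\mathcal R_{t+1}).
\]
Let $\mathcal Y$ be the union of $L_t-r+\mathcal R_{t+1}$ and $\gamma\mathbb Z\cap[0,r]$. This set is determined by $\mathcal G_{t-1}$ and has at most $f+2+r/\gamma$ points, and $\min\{|L_{t+1}-r|,\gamma\}\ge\dist(C_t,\mathcal Y)$. Integrating over $C_t<r-\gamma$ and using \eqref{eq:zador}, we obtain
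\begin{equation}\label{eq:beta}
\E[\delta(L_{t+1})\ind{\tau>t}\mid\mathcal G_{t-1}]\ge\beta_f\,\ind{\tau\ge t,\ L_t\ge r-\gamma},
\end{equation}
where $\beta_f$ does not depend on the protocol and $f^2\beta_f\to(1-\epsilon)\frac\kappa{24}(\int_0^{r-\gamma}p^{1/3})^3$. Moreover, $\ind{L_t\ge r-\gamma}\ge1-\delta(L_t)/\delta(r-\gamma)$. Summing the expectation of \eqref{eq:beta} over $t$ therefore gives $\bar\delta\ge\beta_f(1-\bar\delta/\delta(r-\gamma))$, that is,
\[
\bar\delta\ge\frac{\beta_f}{1+\beta_f/\delta(r-\gamma)} .
\]
Letting $f\to\infty$ and then $\epsilon\to0$ proves the lower bound in \eqref{eq:fin}.

\emph{Achievability.} Fix $\epsilon\in(0,1)$. Let $I_\epsilon=\int_0^r(p+\epsilon)^{1/3}$ and $\omega=(p+\epsilon)^{1/3}/I_\epsilon$. Divide $[0,r)$ into $f-1$ intervals on which $\omega$ has equal integrals. Their largest length is $\Delta=O(1/f)$. For $x\in[0,r)$, let $q(x)$ be the midpoint of the interval containing $x$. Let $q(x)=0$ for $x<0$, and let $q(x)$ be the last midpoint for $x\ge r$. Then $q$ takes $f$ values.

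We use two schedules, aimed at the levels $r_\pm=r\pm\epsilon/f$. They set
\begin{equation}
R_1=r,\qquad R_{t+1}=q(r_\pm-Q_t),
\end{equation}
and stop when the backlog first vanishes. Put $e_t=L_t-r_\pm$. If $Q_t>0$, then $e_{t+1}=q(x)-x$, where $x=C_t-e_t\in[-e_t,r_\pm)$. For $x<0$ this gives $0<e_{t+1}\le e_t$, and for $x\ge0$ it gives $|e_{t+1}|\le\Delta+\epsilon/f$. By induction, $|e_t|\le\Delta+\epsilon/f$ for all $t\le\tau$. In particular, the levels are bounded, so the average decoding times $a_\pm$ are finite.

On $\{\tau\ge t\}$, for $j=0,1,2$,
\begin{align}
\E[e_{t+1}^j\ind{\tau>t}\mid\mathcal G_{t-1}]&=\int_{-e_t}^{r_\pm}(q(x)-x)^jp(x+e_t)\dd x\nonumber\\
&=\int_0^r(q(x)-x)^jp(x)\dd x+o(f^{-j}).\label{eq:mom}
\end{align}
The error term is uniform in $t$ and in the past, because the two domains differ by a set of length $O(1/f)$, because $q(x)-x=O(1/f)$ on both, and because $p$ is uniformly continuous on bounded sets. For $j=0$, the last integral is $1-1/T$. For $j=1$, it is $o(1/f)$, since $q(x)-x$ integrates to zero on each interval. For $j=2$, an interval with midpoint $y$ has length $d=(1+o(1))/(f\omega(y))$ and contributes $(p(y)+o(1))d^3/12$. The sum is $(\int_0^rp/\omega^2+o(1))/(12f^2)$, and $\int_0^rp/\omega^2\le I_\epsilon^3$.

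Since $L_1=r$ and $L_{t+1}-r=e_{t+1}\pm\epsilon/f$, summing \eqref{eq:mom} over $t$ gives
\begin{align}
\E\sum_{t=1}^\tau(L_t-r)&=\frac{a_\pm}{f}\big(\pm\epsilon(1-1/T)+o(1)\big),\label{eq:m1}\\
\E\sum_{t=1}^\tau(L_t-r)^2&\le\frac{a_\pm}{f^2}\big(I_\epsilon^3/12+\epsilon^2+o(1)\big).\label{eq:m2}
\end{align}
Insert $S(L_t)=1/T-p(r)(L_t-r)+o(1/f)$ into $\E\sum_{t\le\tau}S(L_t)=1$. By \eqref{eq:m1},
\[
\frac1{a_\pm}=\frac1T\mp\frac{\epsilon\,p(r)(1-1/T)+o(1)}{f},
\]
so $a_-<T<a_+$ for large $f$. Lemma~\ref{lem:mix} provides a mixture of the two schedules with $a=T$ whose rates after the first slot are values of $q$. Both schedules satisfy \eqref{eq:regret} with equality, and the last term of \eqref{eq:regret} averages to zero in the mixture. By \eqref{eq:m2} and Lemma~\ref{lem:ach},
\[
m(r)-\eta_f(T)\le\frac{\kappa}{2f^2}\big(I_\epsilon^3/12+\epsilon^2+o(1)\big).
\]
Letting $f\to\infty$ and then $\epsilon\to0$ completes the proof.
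\end{IEEEproof}

\begin{remark}\label{rem:unif}
The protocol of \cite[Sec.~V]{TP} uses rates in a grid $d\mathbb Z$ and keeps $L_t\in(d(f-1),df]$. By \eqref{eq:regret}, its loss vanishes only if $df\to r_T$. For such grids, uniformly over their translates $\mathcal Y$, we have $\int_0^{r_T-\gamma}\dist(x,\mathcal Y)^2p(x)\dd x\sim d^2\,\pr[C_1<r_T-\gamma]/12$. Using this in place of \eqref{eq:zador}, the converse above shows that its loss is at least
\begin{equation}\label{eq:unif}
\Big(\frac\kappa{24}\,r_T^2\Big(1-\frac1T\Big)+o(1)\Big)\frac1{f^2}.
\end{equation}
By H\"older's inequality, this constant exceeds the one in \eqref{eq:fin} unless $p$ is constant on $[0,r_T]$.
\end{remark}

\section{Results for Two Fading Models}\label{sec:ex}

\subsection*{Rayleigh fading with intermittent interference}

Let $\xi$ be exponential with mean one. With probability $\nu\in(0,1)$, independently of $\xi$, a slot is free of interference and $H=\Gamma\xi$. Otherwise, Gaussian interference of power $\Gamma$ is present and $H=\Gamma\xi/(1+\Gamma)$. This law has a smooth positive density. Fix $1<T<1/\nu$ and put $c=C(\Gamma)$. As $\Gamma\to\infty$,
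\begin{equation}\label{eq:three}
\ebrq(T)=O(1),\qquad\frac{\eopt(T)}{c}\to\nu\Big(1-\frac1T\Big),\qquad\frac{\efb(T)}{c}\to\frac{\nu}{1-\nu}\Big(1-\frac1T\Big).
\end{equation}
Thus BRQ saturates while the optimal EMS throughput grows like $\log\Gamma$, and time sharing gains a further factor $1/(1-\nu)$.

To prove \eqref{eq:three}, note that $|C(\Gamma\xi)-c|\le\frac12|\log_2\xi|$ and $C(\Gamma\xi/(1+\Gamma))\le C(\xi)$. Hence $C_1/c$ converges in $L^1$ to a Bernoulli variable with mean $\nu$. The first claim follows because $1/T\le\nu+\pr[C(\xi)\ge r_T]$ keeps $r_T$ bounded.

For the second claim, \eqref{eq:ext} below with $(a,b)=(1,0)\in\mathcal A_0$, together with Lemma~\ref{lem:bal} and \eqref{eq:supz}, gives
\[
(T-1)\Cerg\le T\eopt(T)\le\sup\{r:M(r)\le T\}+(T-1)\Cerg .
\]
For each $\epsilon\in(0,1)$, Fatou's lemma gives $\liminf M(\epsilon c)\ge\sum_{k\ge0}(1-\nu)^k=1/\nu>T$. The supremum is therefore $o(c)$.

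For the third claim, the levels $0$ and $(1-\epsilon)c$ in \eqref{eq:psi} give the lower bound as $\epsilon\to0$. The upper bound follows from $m(\ell)\le\epsilon c+\Cerg(1-S(\ell))/(1-S(\epsilon c))$, which holds for every $\ell$, and from $S(\epsilon c)\to\nu$.

\subsection*{Rayleigh fading with finite feedback}

For $H=\Gamma\xi$, we have $\lambda(x)=(\ln4)4^x/\Gamma$ and $r_T=C(\Gamma\ln T)$. Theorem~\ref{thm:fin} applies with $\kappa=(\ln4)/T$. Substituting $z=(4^x-1)/\Gamma$ shows that the constant in \eqref{eq:fin} is
\begin{equation}
\frac1{24\,T\ln4}\Big(\int_0^{\ln T}(z+1/\Gamma)^{-2/3}e^{-z/3}\dd z\Big)^3\le\frac{9\log_2T}{16\,T}<0.3,
\end{equation}
where we bounded the integrand by $z^{-2/3}$. This constant is bounded over all $\Gamma$ and $T$, whereas the constant for equally spaced rates in \eqref{eq:unif} grows like $\log^2\Gamma$. At $30$~dB and $T=2.5$, they are about $0.17$ and $0.34$, respectively.

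\section{Discussion and Conclusions}

A slot entered at level $\ell$ resolves $m(\ell)$ bits per channel use on average and permits decoding with probability $S(\ell)$. A constant level is optimal precisely when no mixture of levels trades these two quantities more favorably. This explains the condition of \cite{TP}, and it explains why BRQ can perform poorly when the channel alternates between very different regimes.

Some questions remain. The expression \eqref{eq:main} is exact but variational, and we do not have a closed form for general laws. Theorem~\ref{thm:fin} is asymptotic and does not give $\eta_f(T)$ for a fixed small $f$. We have also kept the independent gains and the per-slot power constraint of \cite{TP}, and we have not considered hard deadlines.

\appendices

\section{Proof of Lemma~\ref{lem:conv} (converse)}\label{app:conv}

We apply Arimoto's method \cite{Arimoto}, in the change-of-measure form of \cite{PV}, to the bits appended from slot $k$ onward. For fixed-length Gaussian codes with feedback, a strong converse can be found in \cite{FT}. We may assume that the encoders are defined for all $t$, by sending zeros after $\tau$. Let $\mathcal H_t=\mathcal G_t\vee\sigma(B_1^\infty)$, let $\varphi_{\sigma^2}$ be the $\mathcal N(0,\sigma^2)$ density, and put
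\[
\Lambda_t=\prod_{j=1}^n\frac{\varphi_1(Y_{t,j}-\sqrt{H_t}X_{t,j})}{\varphi_{1+H_t}(Y_{t,j})}.
\]
For $Y\sim\mathcal N(\sqrt hx,1)$ and $v=h/(1+h)$, a Gaussian integral gives
\begin{equation}
g_h(x):=\E\Big[\Big(\frac{\varphi_1(Y-\sqrt hx)}{\varphi_{1+h}(Y)}\Big)^s\Big]=\frac{(1+h)^{s/2}}{\sqrt{1+sv}}\exp\Big(\frac{s(1+s)v\,x^2}{2(1+sv)}\Big).
\end{equation}
Since $\ln(1+sv)\ge sv/(1+sv)$, the power constraint implies
\[
\prod_jg_{H_t}(X_{t,j})\le(1+H_t)^{ns/2}e^{ns^2/2}\le2^{ns(C_t+s)} .
\]
Given $\mathcal H_{t-1}$ and $H_t$, the ratio $\Lambda_t^s/\prod_jg_{H_t}(X_{t,j})$ has mean one, as is seen by integrating over $Y_{t,n},\dots,Y_{t,1}$ in turn. Thus $\E[\Lambda_t^s2^{-ns(C_t+s)}\mid\mathcal H_{t-1}]\le1$.

Fix $k\ge1$. On $\{\tau\ge k\}$, define
\[
\Lambda=\prod_{t=k}^\tau\Lambda_t,\qquad G=2^{n\sum_{t=k}^\tau(C_t+s)},\qquad W=2^{N_\tau-N_{k-1}} .
\]
Optional stopping for nonnegative supermartingales gives
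\begin{equation}\label{eq:h1}
\E[\ind{\tau\ge k}(\Lambda/G)^s]\le\pr[\tau\ge k].
\end{equation}

Next, let $\tilde\pr$ describe the same code when, in each slot $t\ge k$, the outputs are drawn i.i.d.\ $\mathcal N(0,1+H_t)$ regardless of the input. On $\mathcal H_t$, its density with respect to $\pr$ is $\prod_{i=k}^t\Lambda_i^{-1}$. Under $\tilde\pr$, the event $\{N_{k-1}=j\}$, and on this event all of the receiver's observations, are generated without reading any bit beyond $B_j$. The later bits are therefore independent and fair given $\mathcal G_t$. It follows that $\tilde\pr[\mathcal E^c\mid\mathcal G_t]\le1/W$ on $\{\tau=t\}$ for $t\ge k$, and so
\begin{equation}\label{eq:h2}
\E[\ind{\mathcal E^c,\tau\ge k}\,W/\Lambda]=\sum_{t\ge k}\tilde\E[\ind{\mathcal E^c,\tau=t}\,W]\le\tilde\pr[\tau\ge k]=\pr[\tau\ge k].
\end{equation}
The last equality holds because the two measures agree on $\mathcal G_{k-1}$.

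Let $\rho=s/(1+s)$, so that $(W/G)^\rho=(W/\Lambda)^\rho\,((\Lambda/G)^s)^{1-\rho}$. With $D_k=\sum_{t=k}^\tau(R_t-C_t-s)$, we have $W/G=2^{nD_k}$. H\"older's inequality, \eqref{eq:h1} and \eqref{eq:h2} yield
\begin{equation}\label{eq:h3}
\E[\ind{\mathcal E^c,\tau\ge k}\,2^{\rho nD_k}]\le\pr[\tau\ge k].
\end{equation}
If $Q'_\tau>0$, then \eqref{eq:lindley} gives a $k\le\tau$ with $D_k\ge Q'_\tau+s$. For $n\ge8$, we have $\rho\ge s/2$ and $\rho n\ge2$. For this $k$, therefore,
\[
2^{\rho nD_k}\ge2^{ns^2/2}\,4^{Q'_\tau}\ge\sqrt n\,(1+Q'_\tau).
\]
Summing \eqref{eq:h3} over $k$ proves the lemma.

\section{Proof of Lemma~\ref{lem:ach} (achievability)}\label{app:ach}

We use a random tree code of the kind used in \cite{TP,Jabi1}. Fix $\epsilon\in(0,1)$. For every $n$, take the nominal rates $\tilde R_t=(1-\epsilon)\min\{R_t,1/\epsilon\}$ and $N_t=\lceil n\sum_{i\le t}\tilde R_i\rceil$. The feedback $V_t$ is an acknowledgement if $\tau\le t$, and the value of $R_{t+1}$ otherwise. In the last case of the lemma, this requires $f+1$ messages.

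Let $P=1-\epsilon/2$. To each slot $t$ and each finite binary string, assign an independent $\mathcal N(\mathbf 0,P\mathbf I_n)$ codeword. In slot $t$, the transmitter sends the codeword of $B_1^{N_t}$, or zero if that codeword violates \eqref{eq:chan}. At time $\tau$, the receiver performs maximum likelihood decoding as if no codeword were ever replaced.

Condition on $U$, the gains and the data, with $\tau<\infty$ and $Q_\tau=0$. The probability of a replacement in slots $1,\dots,\tau$ tends to zero, so it suffices to analyze the system without replacements. Consider a slot $k\le\tau$ with $\tilde R_k>0$; no bits are appended in other slots. By \eqref{eq:lindley}, $\sum_{t=k}^\tau C_t\ge\sum_{t=k}^\tau R_t>0$. Since $C(Ph)\ge PC(h)$, it follows that
\[
\sum_{t=k}^\tau C(PH_t)=\sigma+2\gamma,\qquad\text{where }\sigma=\sum_{t=k}^\tau\tilde R_t\text{ and }\gamma>0 .
\]
At most $2^{n\sigma+1}$ strings have their first wrong bit among those appended in slot $k$. Each shares the true codewords before slot $k$ and has codewords independent of the output from slot $k$ on. It can be selected only if its information density over slots $k,\dots,\tau$ is at least that of the true string. By the law of large numbers, the latter exceeds $n(\sigma+\gamma)$ with probability tending to one. By Markov's inequality, that of a given wrong string does so with probability at most $2^{-n(\sigma+\gamma)}$. A union bound over strings and over $k$ shows that the conditional error probability vanishes. By dominated convergence and averaging over the codebook, there are deterministic codebooks with error probabilities $\epsilon_n\to0$.

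Let $\pi_N$ be the least positive value of $\pr[\tau=t]$ for $t\le N$, or one if there is none. Choose a nondecreasing sequence $\bar\tau_n\to\infty$ so slowly that $\epsilon_n/\pi_{\bar\tau_n}\to0$, and stop at $\tau_n=\min\{\tau,\bar\tau_n\}$. The two quantities in \eqref{eq:err} are at most $\epsilon_n+\pr[\tau>\bar\tau_n]$ and $\epsilon_n/\pi_{\bar\tau_n}$, so both vanish. For a pure schedule, the result is a zero outage EMS protocol. Since $N_{\tau_n}/n\le\tau/\epsilon+1$, the throughput tends to $\E[\sum_{t\le\tau}\tilde R_t]/a$, whether or not wrongly decoded messages are counted. This tends to $b/a$ as $\epsilon\to0$.

\section{Proof of Theorem~\ref{thm:opt}(a) (optimal throughput)}\label{app:dp}

\emph{Existence.} Let $K^0(r)=\theta M(r)-r$. It is nonnegative by Wald's identity and grows at most linearly by the elementary renewal theorem. From $M(r)=1+\E[\ind{C_1<r}M(r-C_1)]$ and $r=m(r)+\E[(r-C_1)^+]$, we obtain
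\[
K^0(r)=\theta-m(r)+\E[\ind{C_1<r}K^0(r-C_1)].
\]
The right-hand side of \eqref{eq:bell} is monotone in $K$ and preserves nonnegativity, and by the last display it does not increase $K^0$. The iterates therefore decrease to a limit. This limit solves \eqref{eq:bell}, because decreasing limits commute with infima and, by dominated convergence, with the expectation.

\emph{Identification.} Let $K$ be any nonnegative solution of at most linear growth. We show that
\begin{equation}\label{eq:ver}
K(r)=\inf\{\theta a-b:(a,b)\in\mathcal A_r\},
\end{equation}
which also proves uniqueness. Put $J(0)=0$ and $J(x)=\inf_{\ell\ge x}K(\ell)$ for $x>0$, so that $K(r)=\theta-m(r)+\E[J((r-C_1)^+)]$. Since $J$ is nondecreasing and $C_1$ has no atoms, $K$ is continuous. For rates with $R_1=r$, define
\begin{equation}\label{eq:kt}
k_t:=\E[K(L_t)\ind{\tau\ge t}]=\E\big[(\theta-m(L_t)+J(Q_t))\ind{\tau\ge t}\big].
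\end{equation}

In a complete schedule, $J(Q_t)=0$ on $\{\tau=t\}$ and $J(Q_t)\le K(L_{t+1})$ on $\{\tau>t\}$. Hence $k_t\le\E[(\theta-m(L_t))\ind{\tau\ge t}]+k_{t+1}$. On $\{\tau\ge t\}$ we have $L_t\le\cumR_\tau$, and $\E[\cumR_\tau]\le a\Cerg$ by Lemma~\ref{lem:bal}. Linear growth then gives $k_t\to0$. Summing over $t$ and using Lemma~\ref{lem:bal}, we obtain $K(r)=k_1\le\theta a-b$.

Conversely, fix $\epsilon>0$ and an enumeration of the rationals. Start at rate $r$ and stop when the backlog first vanishes. While $Q_t>0$, let $L_{t+1}$ be the first rational with $L_{t+1}\ge Q_t$ and $K(L_{t+1})\le J(Q_t)+\epsilon2^{-t}$. This choice is measurable, and it exists because $K$ is continuous. By \eqref{eq:kt},
\[
\E[(\theta-m(L_t))\ind{\tau\ge t}]+k_{t+1}\le k_t+\epsilon2^{-t},
\]
so that $\E\sum_{t\le\tau}(\theta-m(L_t))\le K(r)+\epsilon$. Each summand is at least $\theta-\Cerg>0$, and hence $\E[\tau]<\infty$. We have constructed a pure complete schedule with $\theta a-b\le K(r)+\epsilon$, which proves \eqref{eq:ver}.

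\emph{Reduction to a fixed first rate.} A complete schedule with $R_1=r$ has $C_1+\dots+C_\tau\ge r$, and hence $a\ge M(r)$. HARQ-INR attains equality. By Lemma~\ref{lem:mix} and $b\le a\Cerg$, the function
\[
z_r(x)=\sup\{b:(a,b)\in\mathcal A_r,\ a\le x\},\qquad x\ge M(r),
\]
is finite and concave. Following a complete schedule by BRQ at level $\ell$ adds $(1/S(\ell),m(\ell)/S(\ell))$ to its operating point. Mix this extension, with weight $(x-a)S(\ell)$, with the original schedule, and let $\ell\to\infty$. This gives
\begin{equation}\label{eq:ext}
z_r(x)\ge b+(x-a)\Cerg\qquad\text{for }(a,b)\in\mathcal A_r\text{ and }x\ge a .
\end{equation}
For $a\le T$, it follows that $b\le Tb/a\le z_r(T)$. Thus \eqref{eq:red} becomes
\begin{equation}\label{eq:supz}
T\eopt(T)=\sup_{r:\ M(r)\le T}z_r(T)=\sup_{r:\ M(r)<T}z_r(T).
\end{equation}
For the second equality, note that $M$ is strictly increasing with $M(0)=1<T$, and that scaling all rates by $1-\epsilon$ gives $z_{(1-\epsilon)r}(T)\ge(1-\epsilon)z_r(T)$.

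\emph{Duality.} Fix $r$ with $M(r)<T$. By \eqref{eq:ver}, $z_r(T)\le\theta T-K_\theta(r)$ for all $\theta>\Cerg$. For the reverse bound, let $\theta_0$ be the slope of a supporting line of $z_r$ at the interior point $T$. By \eqref{eq:ext}, $\theta_0\ge\Cerg$. For $\theta>\theta_0$ and $(a,b)\in\mathcal A_r$,
\[
b-\theta a\le z_r(a)-\theta_0a\le z_r(T)-\theta_0T .
\]
Hence $\theta T-K_\theta(r)\le z_r(T)+(\theta-\theta_0)T$. Letting $\theta\downarrow\theta_0$ shows that $z_r(T)=\inf_{\theta>\Cerg}\{\theta T-K_\theta(r)\}$. Together with \eqref{eq:supz}, this proves \eqref{eq:main}.

\end{document}
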